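\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
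\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title{Fano hosts for hyper-K\"ahler manifolds of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a complex K3 surface of Picard number one and genus $g\geq 4$,
with $g\not\equiv 3 \pmod 4$. We construct a smooth Fano variety of
dimension $g$ whose derived category contains the derived category of the
Hilbert scheme $S^{[n]}$ for every $n\leq g/4$. Hence there are
hyper-K\"ahler Fano visitors in every even dimension. The Fano variety is
a moduli space of self-dual Bridgeland stable complexes on $S$. It is
also a host for moduli spaces of sheaves of higher rank on $S$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 surface whose Picard group is generated
by an ample line bundle $L$. Write $L^2=2g-2$, and assume $g\geq 4$. For an
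odd integer $r\geq 1$ and for $n\geq 0$, let $N_S(r,n)$ be the moduli space
of slope stable torsion-free sheaves on $S$ with rank $r$, first Chern
class $\frac{r+1}{2}L$, and Mukai vector of square $2n-2$. When it is
non-empty, it is a projective hyper-K\"ahler manifold of dimension $2n$
(a point if $n=0$). In rank one it is the Hilbert scheme of points,
$N_S(1,n)=S^{[n]}$.

A smooth projective variety $N$ is a \emph{Fano visitor} if there is a
fully faithful exact functor $D^b(N)\to D^b(Y)$ for some smooth Fano
variety $Y$, which is then called a \emph{host} of $N$. Bondal asked in
2011 whether every smooth projective variety is a Fano visitor (see
\cite{KKLL}). We answer this question for families of hyper-K\"ahler
manifolds of arbitrary dimension.

\begin{theorem}\label{thm:main}
Assume that $g\not\equiv 3\pmod 4$. There is a smooth rational Fano variety
$Y_S$, of dimension $g$ and Picard number $2$, which is a host of
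\begin{enumerate}
\item the Hilbert scheme $S^{[n]}$, for every $n\leq g/4$;
\item more generally, every non-empty $N_S(r,n)$ with $4n+2r^2\leq g+2$.
\end{enumerate}
\end{theorem}

The bound in (1) is sharp for this host. For $g\equiv 3\pmod 4$ our
construction gives a variety whose anticanonical class is nef but not ample
(see Remark \ref{rem:limits}). So we leave the question open for $S^{[n]}$
when $n>g/4$ or $g\equiv 3\pmod 4$.

The hypothesis on the Picard number can be replaced by an open condition.

\begin{corollary}\label{cor:general}
Let $n\geq 1$ and $g\geq 4n$, with $g\not\equiv 3\pmod 4$. For all $(S,L)$
in a dense Zariski open subset of the moduli space of polarised K3 surfaces
of genus $g$, the manifold $S^{[n]}$ is a Fano visitor. In particular, for
every $n$ there are hyper-K\"ahler manifolds of dimension $2n$ with a host
of dimension $4n$.
\end{corollary}

Together with the derived equivalences of \cite{MSYZ,Zh}, the theorem also
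gives the following.

\begin{corollary}\label{cor:fine}
Under the hypotheses of Theorem \ref{thm:main}, $Y_S$ is a host of every
projective fine moduli space of stable sheaves on $S$ of dimension at most
$g/2$. It is also a host of every projective hyper-K\"ahler manifold
birational to such a space.
\end{corollary}

Complete intersections are Fano visitors by \cite{KKLL}, and hosts for
curves were found in \cite{Na,FK}. In the hyper-K\"ahler case, the closest
result is due to Belmans, Fu and Raedschelders \cite{BFR}. They proved that
the variety of lines on a cubic fourfold is a Fano visitor, which gave the
first hyper-K\"ahler example beyond surfaces. In arbitrary dimension, Kiem
and Lee \cite{KL} embedded derived categories of holomorphic symplectic
varieties into those of Fano \emph{orbifolds}. The hosts obtained here are
smooth varieties.

\medskip

The proof is by variation of stability. We use the moduli spaces $M_t$ of
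Bridgeland stable complexes on $S$ of class $[L]-[\cO_S]$, where $t$ is a
real parameter. Derived duality defines an involution of $M_t$. Each fixed
point has a sign, and we let $Y_t$ be the locus where this sign is $+1$.
This is a smooth variety. As $t$ decreases, $Y_t$ is first empty, then
$\PP^g$, and then the blow-up of $\PP^g$ along $S$. After that it changes by
flips, and it becomes Fano at $t=\frac12$.

Because $L$ is primitive, a strictly semistable complex has only two stable
factors, whatever their rank. So every flip replaces projective bundles
over spaces $N_S(r,n)$ by other projective bundles over the same spaces.
For $t>\frac12$ the new bundles have larger fibres, and the derived
category grows at each step.

The model for this chain is the one built by Thaddeus for curves
\cite{Th}, whose derived categories are studied in \cite{TT}. The spaces
$M_t$ and their rank one walls are due to Arcara and Bertram \cite{AB}.
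Martinez \cite{Ma} used fixed loci of duality to flip secant varieties of
Veronese surfaces. Flapan, Macr\`{\i}, O'Grady and Sacc\`a
\cite{FMOS1,FMOS2} followed fixed loci of antisymplectic involutions across
walls, and found Fano manifolds among such loci. Zuliani \cite{Zu} used
this wall-crossing to compute the Hodge numbers of their Fano eightfold.

\section{Moduli spaces of complexes}\label{sec:moduli}

For $F\in D^b(S)$ with Mukai vector $v(F)=\ch(F)\sqrt{\mathrm{td}_S}$, write
$$
e^{-L/2}\,v(F)=\left(r,\tfrac d2 L,s\right).
$$
We call $(r,d,s)$ the \emph{type} of $F$. If $c_1(F)=cL$, then $d=2c-r$. So
$r$ and $d$ are integers of the same parity, and $4s\in\ZZ$. The Mukai
pairing, which equals $-\chi$, is
$$
\la (r,d,s),(r',d',s')\ra=\tfrac{g-1}{2}\,dd'-rs'-r's .
$$
For a subscheme $\xi\subset S$ of length $n$, the sheaf $L\ox I_\xi$ has
type $(1,1,\frac{g+3}{4}-n)$.

Define the slope of a sheaf to be $c/r$, and $+\infty$ for torsion sheaves.
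Let $\cA\subset D^b(S)$ consist of the complexes $F$ with cohomology in
degrees $-1$ and $0$, such that the Harder--Narasimhan slopes of
$\cH^{-1}(F)$ are $\leq\frac12$ and those of $\cH^0(F)$ are $>\frac12$.
This is an abelian category on which $d\geq 0$. For $t>\frac14$, put
$$
Z_t(F)=tr-s+i\,d\sqrt{t(g-1)} .
$$
This is the central charge of \cite{Br} for $\beta=L/2$ and $\omega^2=2t$.

A spherical sheaf with $d=0$ has even rank $r\geq 2$ and $s=1/r$, so $Z_t$
is positive on it. Therefore $\sigma_t=(Z_t,\cA)$ is a continuous family of
stability conditions \cite[Lemma 6.2 and Section 11]{Br}. Moreover,
$\sigma_t$ is determined by $Z_t$ and by the fact that all skyscraper
sheaves are stable of phase $1$ \cite[Section 10]{Br}.

\begin{theorem}[\cite{Yo,BM}]\label{thm:moduli}
Let $w$ be a primitive type with $d>0$, and suppose that no object of type
$w$ is strictly $\sigma_t$-semistable. The moduli space of
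$\sigma_t$-stable objects of $\cA$ of type $w$ is non-empty if and only if
$w^2\geq-2$. In that case it is a point or a projective hyper-K\"ahler
manifold, of dimension $w^2+2$.
\end{theorem}

We use the duality
$$
\Phi(F)=R\mathcal{H}om(F,L)[1].
$$
It satisfies $\Phi^2\cong\mathrm{id}$, and it sends the type $(r,d,s)$ to
$(-r,d,-s)$. The next lemma is known (see \cite{Ma,BM2}).

\begin{lemma}\label{lem:duality}
An object $F$ is $\sigma_t$-(semi)stable of phase $\varphi$ if and only if
$\Phi(F)$ is $\sigma_t$-(semi)stable of phase $1-\varphi$.
\end{lemma}

\begin{proof}
Let $\cP$ be the slicing of $\sigma_t$. We have
$Z_t(\Phi F)=-\overline{Z_t(F)}$, so the categories $\Phi(\cP(1-\varphi))$
form the slicing of a stability condition with central charge $Z_t$. Since
$\Phi(\cO_x)=\cO_x[-1]$, skyscraper sheaves are stable of phase $1$ for it.
Hence it equals $\sigma_t$.
\end{proof}

\begin{lemma}\label{lem:d=1}
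For objects of $\cA$ with $d=1$, $\sigma_t$-semistability is equivalent to
$\sigma_t$-stability and does not depend on $t$. If $r>0$, the stable
objects of type $(r,1,s)$ are the slope stable torsion-free sheaves of that
type.
\end{lemma}

\begin{proof}
Let $A\in\cA$ have $d=1$. For a proper non-zero subobject of $A$, either
the subobject or the quotient has $d=0$, and hence phase $1$. So both
conditions say that $A$ has no non-zero subobject with $d=0$.

Suppose that this holds and that $r>0$. If the subobject $\cH^{-1}(A)[1]$
were non-zero, it would have $d=1$. Then $\cH^0(A)$ would have $d=0$, hence
finite support, and $r$ would be negative. So $A$ is a sheaf. Its torsion
subsheaf is a subobject with $d$ even, so it vanishes. Every torsion-free
quotient of $A$ has $d\geq1$, so every proper saturated subsheaf has slope
$\leq\frac12$. Thus $A$ is slope stable.

Conversely, a slope stable torsion-free sheaf $A$ with $d=1$ lies in $\cA$.
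If $K\in\cA$ has $d=0$, then $\Hom(K,A)=\Hom(\cH^0(K),A)=0$.
\end{proof}

For $u=(r,1,s)$, let $N_u$ be the moduli space of stable objects of type
$u$, and put $u'=(-r,1,-s)$. Then $\Phi$ gives an isomorphism
$N_u\cong N_{u'}$. If $r>0$ and $u^2=2n-2$, then $N_u=N_S(r,n)$ and
$4rs=g+3-4n$.

\begin{definition}
A type $u=(r,1,s)$ is \emph{critical} if $r>0$, $u^2=2n-2\geq-2$, and the
number
\begin{equation}\label{eqn:tu}
t_u=\frac sr=\frac{g+3-4n}{4r^2}
\end{equation}
is greater than $\frac14$. The numbers $t_u$ are the \emph{critical values}.
\end{definition}

There are finitely many critical types. Since $r$ is odd, (\ref{eqn:tu})
shows that $\frac12$ is a critical value exactly when $g\equiv3\pmod4$. It
also shows that $t_u>\frac12$ exactly when $4n+2r^2\leq g+2$.

Write $u_n$ for the type of $L\ox I_\xi$ with $\xi$ of length $n$. If
$r\geq3$, then $t_u\leq\frac{g+3}{36}<\frac{g-1}{4}$. So the two largest
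critical values are $\frac{g+3}4$ and $\frac{g-1}{4}$, and they are
attained only by $u_0$ and $u_1$, respectively.

\subsection*{The spaces $M_t$}

The class $[L]-[\cO_S]$ has the primitive type $v=(0,2,0)$, with
$v^2=2g-2$. Its phase is $\frac12$ for all $t$. The stable factors of a
strictly $\sigma_t$-semistable object of type $v$ have $d>0$. Hence there
are exactly two of them, both with $d=1$ and odd rank. Their types are $u$
and $u'$, where $u$ is critical and $t=t_u$.

For non-critical $t$, let $M_t$ be the moduli space of $\sigma_t$-stable
objects of type $v$. It is a hyper-K\"ahler manifold of dimension $2g$, and
it does not change between consecutive critical values.

For every $\tau\in\RR$ there is a determinant class
$\lambda_\tau\in\Pic(M_t)\ox\RR$, defined from a quasi-universal family by
the Mukai homomorphism. If $C\to M_t$ is a smooth projective curve given by
a family $\cE$ on $S\times C$, then
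\begin{equation}\label{eqn:lambda}
\lambda_\tau\cdot C=\tau\, r(Rp_{S*}\cE)-s(Rp_{S*}\cE).
\end{equation}
The class $\lambda_\tau$ is an affine function of $\tau$, and is rational
for $\tau\in\QQ$. For two values of $t$, the classes $\lambda_\tau$ agree
on the open set of objects which are stable for both. Up to a positive
factor, $\lambda_\tau$ is the class attached to $\sigma_\tau$ by Bayer and
Macr\`{\i}.

\begin{theorem}[{\cite[Theorems 1.1, 1.3 and 1.4]{BM}}]\label{thm:positivity}
The class $\lambda_t$ is ample on $M_t$. If $t_c$ is a critical value
adjacent to $t$, then $\lambda_{t_c}$ is big and semiample on $M_t$. It has
degree zero exactly on the curves whose points are S-equivalent for
$\sigma_{t_c}$.
\end{theorem}

\section{Flops of the moduli spaces}\label{sec:flops}

Fix a critical value $t_c\geq\frac12$, and rational numbers $t_-<t_c<t_+$
close to it. Write $M_\pm=M_{t_\pm}$. Let $P_\pm\subset M_\pm$ be the locus
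of strictly $\sigma_{t_c}$-semistable objects, so that
$M_+-P_+=M_--P_-$.

Let $u$ be a critical type with $t_u=t_c$ and $u^2=2n-2$. Objects
$A\in N_u$ and $B\in N_{u'}$ are $\sigma_{t_c}$-stable of the same phase,
and they are not isomorphic. By Serre duality, $\Ext^i(A,B)$ and
$\Ext^i(B,A)$ vanish for $i\neq1$. For $i=1$ they have dimension
\begin{equation}\label{eqn:m}
m_u=\la u,u'\ra=\tfrac{g-1}{2}+2rs=g+1-2n .
\end{equation}
As $2rs\geq 1$ and $g\geq4$, we have $m_u\geq3$.

\begin{proposition}\label{prop:flop}
The locus $P_\pm$ is a disjoint union of smooth subvarieties $P_\pm(u)$,
indexed by the critical types with $t_u=t_c$. Moreover:
\begin{enumerate}
\item $P_+(u)$ and $P_-(u)$ are \'etale locally trivial projective bundles
over $N_u\times N_{u'}$. Their fibres over $(A,B)$ are $\PP\Ext^1(B,A)$ and
$\PP\Ext^1(A,B)$.
\item There are birational morphisms $M_\pm\to\overline M$ to a projective
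variety, whose non-trivial fibres are the fibres of these bundles.
\item The blow-ups of $M_+$ along $P_+$ and of $M_-$ along $P_-$ are the
same variety $\widetilde M$. Its exceptional divisor for $u$ is embedded in
$P_+(u)\times_{N_u\times N_{u'}}P_-(u)$, and its normal bundle has degree
$(-1,-1)$ on the fibres.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t>t_c$ the phase of $A$ is less than $\frac12$, and that of $B$ is
greater. So the points of $P_+$ are the non-split extensions
$0\to A\to E\to B\to0$, and those of $P_-$ are the non-split extensions in
the other order. Universal families exist \'etale locally. Thus the
projective bundles in (1) are defined, and they map to $M_\pm$. Since
$\Hom(A,B)=0$, the subobject $A\subset E$ is unique and has no first order
deformations inside $E$. The same holds in the other order. Hence these
maps are closed embeddings with disjoint images. This proves (1).

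By (\ref{eqn:m}), the codimension of $P_\pm(u)$ is
$2g-4n-(m_u-1)=m_u-1\geq2$. So the section rings of $\lambda_{t_c}$ on
$M_+$ and $M_-$ agree. Then (2) follows from Theorem \ref{thm:positivity}.

The subvariety $P_+(u)$ is a $\PP^{m_u-1}$-bundle of codimension $m_u-1$ in
a symplectic manifold. By Mukai \cite[Section 3]{Mu}, the blow-up of $M_+$
along $P_+$ has a second blow-down, to a compact complex manifold $M'$, in
which each $P_+(u)$ is replaced by the dual bundle. The exceptional divisors
are the incidence varieties, with normal bundles of degree $(-1,-1)$. It
remains to identify $M'$ with $M_-$.

The manifold $M'$ maps to $\overline M$. The degree of a divisor class on
the lines of a fibre changes sign when we pass from $M_+$ to $M'$. So
$-\lambda_{t_+}$ is relatively ample on $M'$, and
$k\lambda_{t_c}-\lambda_{t_+}$ is ample on $M'$ for $k\gg0$. This class
equals $(k-1)\lambda_t$ with $t$ slightly less than $t_c$, so it is also
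ample on $M_-$. As $M'$ and $M_-$ are isomorphic in codimension one, they
are isomorphic.
\end{proof}

\section{Self-dual complexes}\label{sec:selfdual}

By Lemma \ref{lem:duality}, $\Phi$ defines an involution $\iota$ of each
$M_t$. Its fixed locus $M_t^\iota$ is smooth. The involution preserves
$P_\pm(u)$, and covers the map $(A,B)\mapsto(\Phi B,\Phi A)$ of
$N_u\times N_{u'}$.

For $F\in D^b(S)$, put $T(F)=F\ox F\ox L^{-1}$, using the derived tensor
product. Exchanging the two factors gives an involution $\theta$ of $T(F)$.
Hence $\theta$ acts on
$$
\HH^i(T(F))=\Ext^{i+1}(\Phi F,F).
$$

\begin{definition}
For $E\in M_t^\iota$, let $\epsilon(E)=\pm1$ be the scalar by which
$\theta$ acts on the line $\HH^{-1}(T(E))=\Hom(\Phi E,E)$. We define
$$
Y_t=\{E\in M_t^\iota\ ;\ \epsilon(E)=+1\}.
$$
\end{definition}

\'Etale locally on $M_t^\iota$, these lines form a line bundle with an
involution. So $\epsilon$ is locally constant, and $Y_t$ is a union of
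connected components of $M_t^\iota$. In particular, it is smooth and
projective.

\begin{lemma}\label{lem:empty}
If $t>\frac{g+3}{4}$, then $Y_t$ is empty.
\end{lemma}

\begin{proof}
An object $E\in M_t$ is $\sigma_\tau$-stable for all $\tau\geq t$. If
$\cH^{-1}(E)\neq0$, the subobject $\cH^{-1}(E)[1]$ has negative rank, so its
phase exceeds $\frac12$ for large $\tau$. Hence $E$ is a sheaf, of rank
zero and with $c_1(E)=L$. As $L$ generates $\Pic(S)$, $E$ is isomorphic to
$\cO_C$ near a general point of an integral curve $C\in|L|$.

Near that point, an isomorphism $\Phi E\to E$ gives a non-zero section of
$\cH^{-1}(T(E))\cong\mathcal{T}or_1(\cO_C,\cO_C)$. If
$\cO\cdot z\to\cO$ is the Koszul resolution of $\cO_C$, this sheaf is
generated by $z\ox1-1\ox z$. Therefore $\epsilon(E)=-1$.
\end{proof}

For a critical type $u=(r,1,s)$, define
\begin{equation}\label{eqn:ab}
a_u=\tfrac12 m_u-(2s-r),\qquad b_u=\tfrac12 m_u+(2s-r).
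\end{equation}
Then $a_u<b_u$ if and only if $t_u>\frac12$. In the setting of Section
\ref{sec:flops}, write $Y_\pm=Y_{t_\pm}$ and $Q_\pm(u)=Y_\pm\cap P_\pm(u)$.
These intersections are smooth as schemes, because they are open and closed
in the fixed scheme of $\iota$ on $P_\pm(u)$.

\begin{proposition}\label{prop:loci}
The variety $Q_+(u)$ is an \'etale locally trivial $\PP^{a_u-1}$-bundle
over $N_u$, and $Q_-(u)$ is an \'etale locally trivial $\PP^{b_u-1}$-bundle
over $N_u$.
\end{proposition}

\begin{proof}
A fixed point of $P_+(u)$ lies over a pair $(A,B)$ with $B=\Phi A$. Such
pairs form a copy of $N_u$. Fix one of them, and let
$$
V=\Ext^1(B,A)=\HH^0(T(A)).
$$
The other groups $\HH^i(T(A))$ vanish. So the trace of $\theta$ on $V$ is
$$
\chi(\Sym^2A\ox L^{-1})-\chi(\Lambda^2A\ox L^{-1})
=\chi(\psi^2[A]\cdot L^{-1}),
$$
where $\psi^2$ is the Adams operation. We have
$\ch(A)e^{-L/2}=(r,\frac12L,s-r)$, and hence
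$\ch(\psi^2[A]\cdot L^{-1})=(r,L,4s-4r)$. By Riemann--Roch, the trace is
$4s-2r$. Thus the $(-1)$-eigenspace $V^-$ has dimension $a_u$.

Let $0\to A\to E\to B\to0$ be the extension with class $0\neq e\in V$. We
claim that $E\in Y_+$ if and only if $e\in V^-$. Represent the extension by
an exact sequence of bounded complexes of vector bundles. Then $T(E)$ has a
$\theta$-invariant filtration with successive quotients
$$
T(A),\qquad K=\big((B\ox A)\oplus(A\ox B)\big)\ox L^{-1},\qquad T(B).
$$
The hypercohomology of $T(A)$ and of $T(B)$ is concentrated in degree $0$.
So there is a $\theta$-equivariant exact sequence
$$
0\longrightarrow\HH^{-1}(T(E))\longrightarrow\HH^{-1}(K)
\stackrel{\delta}{\longrightarrow}V .
$$
The space $\HH^{-1}(K)$ has a basis $x,\theta x$, where $x$ is the identity
in $\HH^{-1}(B\ox A\ox L^{-1})=\Hom(\Phi A,B)$. Moreover $\delta(x)=\pm e$.

It follows that $\Hom(\Phi E,E)\neq0$ if and only if $e$ and $\theta e$ are
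proportional. Since $E$ and $\Phi E$ are stable of the same phase, this is
the condition for $E$ to be fixed. If $\theta e=\eta e$ with $\eta=\pm1$,
then $\ker\delta$ is spanned by $x-\eta\,\theta x$. On this vector $\theta$
acts as $-\eta$. So $\epsilon(E)=-\eta$, and the claim is proved.

The spaces $V^-$ form a subbundle \'etale locally on $N_u$, which gives the
result for $Q_+(u)$. For $Q_-(u)$ we exchange $A$ and $B$. This changes the
signs of $r$ and $s$, so the $(-1)$-eigenspace has dimension $b_u$.
\end{proof}

From (\ref{eqn:m}) and (\ref{eqn:ab}) we obtain
\begin{equation}\label{eqn:values}
a_{u_n}=n,\qquad b_{u_n}=g+1-3n,\qquad a_u=\tfrac{g-1}{4}+(r-2)s+r .
\end{equation}

\begin{lemma}\label{lem:dimension}
For $t\geq\frac12$ non-critical, every component of $M_t^\iota$ has
dimension $g$.
\end{lemma}

\begin{proof}
It is enough to show that $\iota$ changes the sign of the symplectic form,
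since its fixed locus is then Lagrangian. The spaces $M_t$ are
equivariantly birational, so we may take $t>\frac{g+3}4$.

The involution is not the identity, because it acts non-trivially on the
base of $P_+(u_1)$. Since $a_{u_0}=0$, the proof of Proposition
\ref{prop:loci} shows that $\iota$ fixes every point of
$P_+(u_0)\cong\PP^g$. This subvariety is Lagrangian. At one of its points,
let $\Lambda$ be its tangent space, and let $T^\pm$ be the eigenspaces of
$d\iota$. If $\iota$ were symplectic, we would have
$$
T^-\subset(T^+)^\perp\subset\Lambda^\perp=\Lambda\subset T^+ .
$$
Then $T^-=0$, and $\iota$ would be the identity.
\end{proof}

\section{Flips and the canonical class}\label{sec:flips}

By Lemma \ref{lem:empty} and Proposition \ref{prop:loci}, we have
$Y_t=Q_-(u_0)=\PP^g$ for $\frac{g-1}4<t<\frac{g+3}4$. Now let $t_c$ be a
critical value with $\frac12<t_c\leq\frac{g-1}{4}$. By (\ref{eqn:values}),
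$1\leq a_u<b_u$ for all $u$ with $t_u=t_c$. Let $Q_\pm$ be the union of the
corresponding $Q_\pm(u)$.

\begin{proposition}\label{prop:flip}
The codimension of $Q_+(u)$ in $Y_+$ is $b_u$, and that of $Q_-(u)$ in
$Y_-$ is $a_u$. There is a diagram over $\overline M$
$$
Y_+\stackrel{p}{\longleftarrow}W\stackrel{q}{\longrightarrow}Y_- ,
$$
where $p$ and $q$ are the blow-ups along $Q_+$ and $Q_-$. The exceptional
divisor for $u$ is $D_u=Q_+(u)\times_{N_u}Q_-(u)$. On the fibres over
$N_u$, the normal bundles of $D_u$, $Q_+(u)$ and $Q_-(u)$ restrict to
$$
\cO(-1,-1),\qquad \cO(-1)^{\oplus b_u},\qquad \cO(-1)^{\oplus a_u}.
$$
\end{proposition}

\begin{proof}
We have $a_u+b_u=g+1-2n$. So $\dim Q_+(u)=g-b_u$ and $\dim Q_-(u)=g-a_u$,
and Lemma \ref{lem:dimension} gives the codimensions. In particular,
$Y_+-Q_+=Y_--Q_-$ is dense in both $Y_+$ and $Y_-$.

Let $W$ be the closure of this open set in $\widetilde M$. It is the strict
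transform of $Y_\pm$, so it is the blow-up of $Y_\pm$ along
$Y_\pm\cap P_\pm=Q_\pm$. Its exceptional divisors are the restrictions of
those of $\widetilde M$. By Proposition \ref{prop:flop}, $D_u$ is contained
in $Q_+(u)\times_{N_u}Q_-(u)$. This fibre product is irreducible of
dimension $g-1$, so it equals $D_u$.

The normal bundle of $D_u$ is given by Proposition \ref{prop:flop}. The
conormal bundles of $Q_\pm(u)$ are the direct images of
$\cO_{D_u}(-D_u)$, which gives the other two formulas.
\end{proof}

\begin{proposition}\label{prop:canonical}
Let $t$ be non-critical, with $\frac12\leq t<\frac{g-1}4$. Then $Y_t$ is a
smooth irreducible rational variety of dimension $g$ and Picard number $2$.
In $\Pic(Y_t)\ox\QQ$ we have
\begin{equation}\label{eqn:K}
-K_{Y_t}=4\,\lambda_{1/2}|_{Y_t}.
\end{equation}
\end{proposition}

\begin{proof}
At $t_c=\frac{g-1}{4}$ the only type is $u_1$, with $a_{u_1}=1$ and
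$b_{u_1}=g-2\geq 2$. So for $t$ slightly below this value, $Y_t$ is the
blow-up of $\PP^g$ along $Q_+(u_1)\cong S$. Its Picard number is $2$. Its
space of curve classes is spanned by a general line $C_0\subset\PP^g$ and a
line $C_1$ in a fibre of the blow-up. We have
$$
-K\cdot C_0=g+1,\qquad -K\cdot C_1=g-3 .
$$

A line $C$ in a fibre of $P_-(u)$ carries a family $\cE$ which is an
extension of $A\boxtimes\cO_C$ by $B\boxtimes\cO_C(1)$. Then $Rp_{S*}\cE$
has type $u+2u'$, and (\ref{eqn:lambda}) gives
$\lambda_\tau\cdot C=s-\tau r$. Apply this to $u_0$ and $u_1$. We get
$4\lambda_{1/2}\cdot C_0=g+1$ and $4\lambda_{1/2}\cdot C_1=g-3$. This proves
the proposition for such $t$.

For every other critical type with $\frac12<t_u<\frac{g-1}{4}$, formula
(\ref{eqn:values}) gives $b_u>a_u\geq2$. So all later modifications are
isomorphisms in codimension one. They preserve irreducibility, rationality,
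the Picard group and the canonical class. They also preserve the class
$\lambda_{1/2}$, since this agrees on the common open subset of $M_+$ and
$M_-$.
\end{proof}

\section{Derived categories}\label{sec:derived}

We keep the notation of Proposition \ref{prop:flip}. For projectivisations
of vector bundles, the next two results are contained in \cite{BO,BFR}. Our
bundles may have non-trivial Brauer classes, so we include proofs. The use
of local generators in the second proof follows \cite{VdB}.

\begin{lemma}\label{lem:centre}
Let $\pi:Q_-(u)\to N_u$ be the projection, and let $j:Q_-(u)\to Y_-$ be the
inclusion. Then $j_*\pi^*:D^b(N_u)\to D^b(Y_-)$ is fully faithful.
\end{lemma}

\begin{proof}
The functor sends $\cO_x$ to $\cO_{F_x}$, where
$F_x=\pi^{-1}(x)\cong\PP^{b_u-1}$. By the criterion of Bondal and Orlov
\cite[Theorem 1.1]{BO}, we have to check that
$\Hom(\cO_{F_x},\cO_{F_x})=\CC$, and that $\Ext^i(\cO_{F_x},\cO_{F_y})=0$
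unless $x=y$ and $0\leq i\leq 2n$. Distinct fibres are disjoint, so we may
take $x=y$.

The normal bundle $\mathcal N$ of $F_x$ in $Y_-$ is an extension of
$\cO(-1)^{\oplus a_u}$ by $\cO^{\oplus2n}$. Since $a_u<b_u$, the sheaves
$\cO(-k)$ with $0<k\leq a_u$ have no cohomology on $F_x$. So
$\Lambda^i\mathcal N$ has no higher cohomology, and its space of sections
is $\Lambda^i\CC^{2n}$. The local-to-global spectral sequence gives
$\Ext^i(\cO_{F_x},\cO_{F_x})=\Lambda^i\CC^{2n}$.
\end{proof}

\begin{proposition}\label{prop:embedding}
The functor $\Psi=Rq_*Lp^*:D^b(Y_+)\to D^b(Y_-)$ is fully faithful.
\end{proposition}

\begin{proof}
For $t_c=\frac{g-1}4$, the map $q$ is an isomorphism, and the result
follows from $Rp_*\cO_W=\cO_{Y_+}$. So assume that all $a_u\geq2$.

The functor $\Psi$ and its right adjoint commute with flat base change over
$\overline M$. So we may check that the unit of adjunction is an
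isomorphism after base change to the completed local ring $R$ of a closed
point of $\overline M$. We keep the same notation for the resulting regular
schemes. If the point is not in the image of $Q_+$, then $p$ and $q$ become
isomorphisms. Otherwise there is a single type $u$ involved. Write
$a=a_u$, $b=b_u$ and $D=D_u$. The reduced closed fibres of $Y_+$ and $Y_-$
are $\PP^{a-1}$ and $\PP^{b-1}$.

Let $I$ be the ideal of $\PP^{a-1}$ in $Y_+$. By Proposition
\ref{prop:flip}, each $I^k/I^{k+1}$ is filtered by line bundles of
non-negative degree. So $(I^k/I^{k+1})(l)$ has no higher cohomology for
$l>-a$. By Grothendieck's existence theorem and the theorem on formal
functions:
\begin{itemize}
\item $\cO_{\PP^{a-1}}(1)$ extends to a line bundle $\cL$ on $Y_+$, and its
sections extend;
\item $H^i(Y_+,\cL^l)=0$ for $i>0$ and $l>-a$.
\end{itemize}
The extended sections define a finite morphism $Y_+\to\PP^{a-1}_R$. Hence
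the bundles $\cL^{-l}$ with $0\leq l<a$ generate $D^b(Y_+)$ as a thick
subcategory. It suffices to prove that $\Psi$ is fully faithful on them and
their shifts.

The bundle $p^*\cL(D)$ has degree $(0,-1)$ on $\PP^{a-1}\times\PP^{b-1}$.
So it equals $q^*\cL'$, for a line bundle $\cL'$ on $Y_-$ of degree $-1$ on
$\PP^{b-1}$. The centre of $q$ has codimension $a$, so
$Rq_*\cO(lD)=\cO$ for $0\leq l<a$. Therefore
$$
\Psi(\cL^{-l})=(\cL')^{-l},\qquad 0\leq l<a .
$$

There are no higher Ext groups among the $\cL^{-l}$. Since $a\leq b$, the
same argument with formal functions shows that there are none among the
$(\cL')^{-l}$. Finally, $\Psi$ is the identity over the common open subset,
whose complement has codimension at least two in both $Y_+$ and $Y_-$. So
$\Psi$ is bijective on homomorphisms between these line bundles.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Since $g\not\equiv3\pmod4$, the value $\frac12$ is not critical. Put
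$Y_S=Y_{1/2}$. By Theorem \ref{thm:positivity}, $\lambda_{1/2}$ is ample on
$M_{1/2}$. By Proposition \ref{prop:canonical}, $Y_S$ is then a smooth
rational Fano variety of dimension $g$ and Picard number $2$.

Let $N_S(r,n)$ be non-empty, with $4n+2r^2\leq g+2$. If $n=0$ it is a
point, and the exceptional object $\cO_{Y_S}$ gives the embedding.
Otherwise $N_S(r,n)=N_u$ for a critical type with
$\frac12<t_u\leq\frac{g-1}4$. Lemma \ref{lem:centre} embeds $D^b(N_u)$ in
$D^b(Y_t)$ for $t$ slightly less than $t_u$. Applying Proposition
\ref{prop:embedding} at each of the finitely many critical values between
$\frac12$ and $t$, we embed $D^b(Y_t)$ in $D^b(Y_S)$. This proves (2), and
(1) is the case $r=1$. \hfill$\Box$

\begin{remark}\label{rem:limits}
By Lemma \ref{lem:empty} and Proposition \ref{prop:loci}, the Hodge
polynomial of the host is
$$
h(Y_S)=\sum_{t_u>1/2}h(N_u)\,\big((xy)^{a_u}+\dots+(xy)^{b_u-1}\big).
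$$
So $h^{i,j}(Y_S)=0$ for $|i-j|>2\lfloor g/4\rfloor$. A fully faithful
functor is injective on Hochschild homology, and $h^{2n,0}(S^{[n]})=1$.
Hence $Y_S$ is not a host of $S^{[n]}$ for any $n>g/4$.

If $g\equiv3\pmod 4$, the same embeddings exist for $Y_t$ with $t$ slightly
greater than $\frac12$. By (\ref{eqn:K}), $-K_{Y_t}$ is nef. It is not
ample, because it has degree zero on the fibres of $Q_+(u_{(g+1)/4})$.
\end{remark}

\section{General K3 surfaces and other moduli spaces}\label{sec:general}

\noindent\emph{Proof of Corollary \ref{cor:general}.}
Take a family of polarised K3 surfaces of genus $g$ over an irreducible
variety $U$ which dominates the moduli space. Its geometric generic fibre
has Picard number one. It is defined over an algebraically closed field
which is abstractly isomorphic to $\CC$, so Theorem \ref{thm:main} applies
to it. The embedding that we constructed is a Fourier--Mukai functor.

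The host and the Fourier--Mukai kernel are defined over a finite extension
of $\CC(U)$. After replacing $U$ by a variety which is \'etale over it, they
extend to a smooth family of Fano varieties and a relative perfect kernel.
The unit of adjunction is induced by a morphism of kernels on the fibre
square of the relative Hilbert scheme. The cone of this morphism vanishes
on the generic fibre, so it vanishes over a dense open subset of $U$. Over
that subset the functor is fully faithful on every fibre. The image of the
subset contains a dense open subset of the moduli space. The last statement
is the case $g=4n$. \hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary \ref{cor:fine}.}
By \cite{Zh}, two projective fine moduli spaces of stable sheaves on a K3
surface are derived equivalent if they have the same dimension. So a space
as in the statement is derived equivalent to $S^{[n]}$ for some
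$n\leq g/4$. By \cite{MSYZ}, birational projective hyper-K\"ahler manifolds
of $K3^{[n]}$-type are derived equivalent. Both claims now follow from
Theorem \ref{thm:main}. \hfill$\Box$

\end{document}
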